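\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\med}{med}

\begin{document}

\title[A sharp analytic Neumann lemma]{Equality of configuration constants and a sharp analytic Neumann lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact convex planar domain $\Omega$, let $c(\Omega)$ be the norm of the Neumann--Poincar\'e operator on continuous functions modulo constants, and let $a(\Omega)$ be its norm on analytic functions modulo constants. Malman, Mashreghi, O'Loughlin and Ransford proved that $a(\Omega)<1$, and asked whether $a(\Omega)<c(\Omega)$ unless $\Omega$ is a disk. We show that the answer is negative and find all exceptions: $a(\Omega)=c(\Omega)$ if and only if $\Omega$ remains convex after an inversion centred at one of its boundary points. We also give the inequality $a(\Omega)<1$ a quantitative form of optimal order. If $\epsilon$ is the ratio of the width of $\Omega$ to its diameter, then $\epsilon^2/1200\le 1-a(\Omega)\le 4\epsilon/\pi$. The constant $4/\pi$ is best possible, and the best constant on the left tends to $8\log 2/\pi^2$ as $\epsilon\to0$.
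\end{abstract}

\maketitle

\section{Introduction}

\subsection{Double-layer potential}
Let $\Omega\subset\CC$ be a compact convex set whose interior $\Omega^o$ is non-empty. We write $ds$ for arclength on $\partial\Omega$ and $\theta_\zeta\in(0,\pi]$ for the interior angle at $\zeta\in\partial\Omega$. The points with $\theta_\zeta<\pi$ are the \emph{corners}. They form a countable set, off which the outer unit normal $N$ is defined and continuous. With $\langle z,z'\rangle:=\Re(z\overline{z'})$, put
\begin{equation}\label{E:rho}
\rho_z(\sigma):=\frac1\pi\Re\frac{N(\sigma)}{\sigma-z}=\frac{\langle\sigma-z,N(\sigma)\rangle}{\pi|\sigma-z|^2}\ge0,\qquad z\in\Omega,\ \sigma\in\partial\Omega\setminus\{z\}.
\end{equation}
For $\zeta\in\partial\Omega$ we have $\int\rho_\zeta\,ds=\theta_\zeta/\pi$, so that
\[
d\mu_\zeta:=(1-\theta_\zeta/\pi)\,d\delta_\zeta+\rho_\zeta\,ds
\]
is a probability measure. The \emph{Neumann--Poincar\'e operator} acts on $C(\partial\Omega)$ by $K_\Omega f(\zeta):=\int f\,d\mu_\zeta$. The \emph{double-layer potential} of $f$ is the harmonic function $z\mapsto\int f\rho_z\,ds$ on $\Omega^o$, and it satisfies
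\begin{equation}\label{E:jump}
\lim_{\Omega^o\ni z\to\zeta}\int_{\partial\Omega}f\rho_z\,ds=f(\zeta)+K_\Omega f(\zeta),\qquad\zeta\in\partial\Omega.
\end{equation}
Proofs of these classical facts for general convex domains are given in \cite[Appendix A]{MMOR}.

\subsection{Configuration constants}

\subsubsection{Neumann's constant}
The quantity
\[
c(\Omega):=\frac12\sup_{\zeta,\zeta'\in\partial\Omega}\|\mu_\zeta-\mu_{\zeta'}\|
\]
is the norm of $K_\Omega$ on real continuous functions modulo constants. According to Neumann's lemma, $c(\Omega)<1$ except for triangles and quadrilaterals; see \cite{Sch}. Malman, Mashreghi, O'Loughlin and Ransford showed in \cite[Theorem 1]{MMOR} that $c(\Omega)$ is also the norm of $K_\Omega$ on the complex space $C(\partial\Omega)/\CC\mathbf 1$.

\subsubsection{The analytic constant}
Let $\A(\Omega)$ be the algebra of continuous functions on $\Omega$ that are analytic in $\Omega^o$. The same authors introduced the \emph{analytic configuration constant}
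\[
a(\Omega):=\sup\bigl\{\|K_\Omega f+\CC\mathbf 1\|_{\partial\Omega}: f\in\A(\Omega),\ \|f\|_\Omega\le1\bigr\}.
\]
Their Theorems 1 and 2 give, respectively,
\begin{equation}\label{E:known}
a(\Omega)\le c(\Omega)\qquad\text{and}\qquad a(\Omega)<1.
\end{equation}
They asked whether the first inequality is strict for every $\Omega$ other than a disk, and could confirm this only for triangles and quadrilaterals \cite[Section 1.4.5]{MMOR}. The second inequality is their \emph{analytic Neumann lemma}. It is proved by compactness, and comes with no lower bound for $1-a(\Omega)$. The explicit estimate in \cite[Theorem 6]{MMOR} passes through $c(\Omega)$, and gives no information for polygons.

\subsubsection{Functional calculi}
The constant $a(\Omega)$ was used in \cite[Theorem 3]{MMOR} to lower the Crouzeix--Palencia spectral constant $1+\sqrt2$ of the numerical range \cite{CP} to $1+\sqrt{1+a(\Omega)}$. That application has been superseded. The optimal universal constant $2$ was obtained by Jin and by Lorist and Schwenninger (see \cite{LS}), and its matrix-valued version in \cite{OAI}; see \cite{PT} for later developments. We make no claim about spectral constants here. Our subject is the two inequalities \eqref{E:known}, neither of which, as far as we know, has been improved since \cite{MMOR}.

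\subsection{Main results}

\subsubsection{The case of equality}
Our first result answers the question from \cite{MMOR}.

\begin{theorem}\label{T:equality}
The following are equivalent:
\begin{enumerate}[(i)]
\item $a(\Omega)=c(\Omega)$;
\item $c(\Omega)=1-\theta_\zeta/\pi$ for some $\zeta\in\partial\Omega$;
\item $\Omega$ is the intersection of a family of closed disks and half-planes whose boundaries all pass through one point $\zeta$;
\item for some $\zeta\in\partial\Omega$, the set $\{1/(z-\zeta):z\in\Omega\setminus\{\zeta\}\}$ is convex.
\end{enumerate}
For $\zeta$ as in (iii) or (iv), we have $a(\Omega)=c(\Omega)=1-\theta_\zeta/\pi$.
\end{theorem}

Thus equality holds for every lens, and the answer is negative in general. On the other hand, the inequality is strict for every polygon, and for every domain without corners other than a disk. See Section~\ref{S:examples}.

\subsubsection{An explicit analytic Neumann lemma}
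Let $D$, $w$ and $r$ be the diameter, the minimal width and the inradius of $\Omega$, and set
\[
\epsilon(\Omega):=w/D\in(0,1].
\]

\begin{theorem}\label{T:explicit}
For every $\Omega$ we have
\begin{equation}\label{E:twosided}
\frac{\epsilon(\Omega)^2}{1200}\le\frac{\pi-3}{6\pi}\,\frac{r^2}{D^2}\le1-a(\Omega)\le\frac4\pi\,\epsilon(\Omega).
\end{equation}
Moreover, if $z_0$ is the centre of a largest disk in $\Omega$, then there is $\gamma\in\CC$ such that
\begin{equation}\label{E:linear}
\|K_\Omega f-\gamma f(z_0)\|_{\partial\Omega}\le\Bigl(1-\frac{\pi-3}{6\pi}\,\frac{r^2}{D^2}\Bigr)\|f\|_\Omega,\qquad f\in\A(\Omega).
\end{equation}
\end{theorem}

The constant subtracted in \eqref{E:linear} is linear in $f$. By composing with linear functionals, we see that \eqref{E:linear} remains true for analytic functions with values in any Banach space. In particular, the analytic Neumann lemma holds for matrix-valued functions, uniformly in the size of the matrices.

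\subsubsection{Optimal constants}
Neither exponent in \eqref{E:twosided} can be changed, and both leading coefficients can be found exactly.

\begin{theorem}\label{T:sharp}
As $\epsilon\to0$, we have
\begin{align}
\sup_{\epsilon(\Omega)=\epsilon}a(\Omega)&=1-\frac{8\log2}{\pi^2}\,\epsilon^2+o(\epsilon^2),\label{E:sup}\\
\inf_{\epsilon(\Omega)=\epsilon}a(\Omega)&=1-\frac4\pi\,\epsilon+O(\epsilon^3).\label{E:inf}
\end{align}
Rhombi are asymptotically extremal in \eqref{E:sup}, and symmetric lenses in \eqref{E:inf}.
\end{theorem}

For the rhombus with vertices $\pm1,\pm\epsilon i$, the bound $1-a(\Omega)\le4\epsilon/\pi$ appears in \cite[Section 5.3]{MMOR}. Theorem~\ref{T:explicit} shows that a bound of this form holds for all domains, and Theorem~\ref{T:sharp} that the true order for the rhombus is $\epsilon^2$.

\subsubsection{What remains open}
We do not determine the supremum in \eqref{E:sup} for a fixed $\epsilon$, nor the best constant that could replace $1/1200$ in \eqref{E:twosided}. The latter is smaller than $8\log2/\pi^2=0.56\ldots$, since \eqref{E:corner} below gives $1-a(\Omega)\le\frac49\epsilon(\Omega)^2$ for an equilateral triangle. So an error term is needed if \eqref{E:sup} is to be read as an upper bound for all domains.

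\subsection{Notation}
The norm of a measure is its total variation, and $\|f\|_E:=\sup_E|f|$. The quotient norm $\|f+\CC\mathbf1\|_{\partial\Omega}$ is the radius of the smallest disk containing $f(\partial\Omega)$. We write $\omega_U(z,E)$ for harmonic measure, and identify bounded analytic functions with their non-tangential boundary values. Since $\partial\Omega$ is rectifiable, arclength and harmonic measure have the same null sets \cite[Chapter VI]{GM}. Hence $H^\infty(\Omega^o)$ is weak-star closed in $L^\infty(ds)$, and any of its elements that is constant on a set of positive length is constant.

\section{Three-point configurations and corners}

We call a system $(\lambda_j,u_j)_{j=1}^3$ \emph{balanced} if
\[
\lambda_j\ge0,\qquad|u_j|=1,\qquad\sum_j\lambda_j=1,\qquad\sum_j\lambda_ju_j=0.
\]
The triangle inequality then gives $\lambda_j\le1/2$. The next lemma is a form of the reduction to three points used in \cite[Section 3]{MMOR}.

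\begin{lemma}\label{L:three}
We have
\[
1-a(\Omega)=\inf\sum_{j=1}^3\lambda_j\int_{\partial\Omega}\bigl(1-\Re(\overline{u_j}f)\bigr)\,d\mu_{\zeta_j},
\]
where the infimum is over balanced systems, points $\zeta_j\in\partial\Omega$, and $f$ in the unit ball of $\A(\Omega)$.
\end{lemma}

\begin{proof}
Let $g=K_\Omega f$ and $R=\|g+\CC\mathbf1\|_{\partial\Omega}$. The sum $\sum\lambda_j\Re(\overline{u_j}g(\zeta_j))$ does not change when a constant is added to $g$, so it is at most $R$, and it vanishes if $R=0$. If $R>0$, the centre $m$ of the smallest disk containing $g(\partial\Omega)$ lies in the convex hull of the points of $g(\partial\Omega)$ on its boundary circle. By Carath\'eodory's theorem there are a balanced system and points $\zeta_j$ with $g(\zeta_j)=m+Ru_j$. For these the sum equals $R$.
\end{proof}

In upper bounds for $1-a(\Omega)$, the atoms of the measures $\mu_\zeta$ may be ignored.

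\begin{lemma}\label{L:atoms}
If $\zeta,\zeta'\in\partial\Omega$ are distinct and $f$ is in the unit ball of $\A(\Omega)$, then
\[
2\bigl(1-a(\Omega)\bigr)\le\int_{\partial\Omega}(1-\Re f)\rho_\zeta\,ds+\int_{\partial\Omega}(1+\Re f)\rho_{\zeta'}\,ds.
\]
In particular,
\begin{equation}\label{E:corner}
a(\Omega)\ge1-\theta_\zeta/\pi,\qquad\zeta\in\partial\Omega.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{L:three}, the inequality holds with $\mu_\zeta,\mu_{\zeta'}$ in place of $\rho_\zeta\,ds,\rho_{\zeta'}\,ds$. Choose $|v|=1$ with $\Re(v(\zeta-z))\ge0$ on $\Omega$, and put
\[
h_n(z):=n\bigl(v(\zeta-z)\bigr)^{1/n},\qquad f_n:=\cos\Bigl(\frac{\pi}{4n}\Bigr)\frac{1+h_nf}{1+h_n}.
\]
As $|\arg h_n|\le\pi/(2n)$, we have $|1+h_n|\ge\cos(\pi/(4n))(1+|h_n|)$, so $f_n$ is in the unit ball of $\A(\Omega)$. Also $f_n(\zeta)\to1$, and $f_n\to f$ at all other points. Apply the inequality to $f_n$ and let $n\to\infty$. This removes the atom at $\zeta$, for every $f$. The atom at $\zeta'$ is then removed in the same way, with limiting value $-1$ at $\zeta'$. The choice $f=-1$ gives \eqref{E:corner}.
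\end{proof}

\section{Proof of Theorem~\ref{T:equality}}

We will use the relation
\begin{equation}\label{E:overlap}
\tfrac12\|\mu_\zeta-\mu_{\zeta'}\|\le1-\int_{\partial\Omega}\min(\rho_\zeta,\rho_{\zeta'})\,ds,
\end{equation}
which is an equality when $\zeta\ne\zeta'$.

\subsection{The implication (i)$\Rightarrow$(ii)}
As in \cite[Section 4]{MMOR}, analyticity will enter through the boundary uniqueness theorem. To reach that point we need a proof of the three-measures theorem of \cite[Section 2]{MMOR} in which the case of equality is visible. We get one by subtracting a median.

Suppose that $a(\Omega)=c(\Omega)=:c$. By Lemma~\ref{L:three} there are balanced systems $(\lambda_{j,n},u_{j,n})$, points $\zeta_{j,n}$ and functions $f_n$ in the unit ball of $\A(\Omega)$ such that, with $\mu_{j,n}:=\mu_{\zeta_{j,n}}$,
\[
s_n:=\sum_j\lambda_{j,n}\int\Re(\overline{u_{j,n}}f_n)\,d\mu_{j,n}\to c.
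\]
After passing to a subsequence, $\lambda_{j,n}$, $u_{j,n}$, $\zeta_{j,n}$ have limits $\lambda_j$, $u_j$, $\zeta_j$, and $f_n$ tends weak-star to some $f\in H^\infty(\Omega^o)$ with $|f|\le1$. Label the indices so that $\lambda_3\le1/3$. Then $\lambda_1,\lambda_2\ge1/6$. Also $u_1\ne u_2$, since otherwise $\lambda_3=\lambda_1+\lambda_2$.

Let $m_n$ be the measure whose density with respect to $\sum_j\mu_{j,n}$ is the median of the densities of the three measures $\mu_{j,n}$, and let $\nu_{j,n}:=\mu_{j,n}-m_n$. The median of three numbers lies between any two of them, so
\[
\|\nu_{j,n}\|+\|\nu_{k,n}\|=\|\mu_{j,n}-\mu_{k,n}\|\le2c,\qquad j\ne k.
\]
Let $l$ denote the index different from $j$ and $k$. Since the systems are balanced,
\begin{align*}
s_n=\sum_j\lambda_{j,n}\int\Re(\overline{u_{j,n}}f_n)\,d\nu_{j,n}
&\le\sum_j\lambda_{j,n}\|\nu_{j,n}\|\\
&=\sum_{j<k}\bigl(\tfrac12-\lambda_{l,n}\bigr)\|\mu_{j,n}-\mu_{k,n}\|\le c.
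\end{align*}
The last step uses that the numbers $\frac12-\lambda_{l,n}$ are non-negative with sum $\frac12$. Both inequalities become equalities in the limit. Therefore
\begin{gather}
\|\mu_{1,n}-\mu_{2,n}\|\to2c,\label{E:diam}\\
\|\nu_{j,n}\|-\int\Re(\overline{u_{j,n}}f_n)\,d\nu_{j,n}\to0,\qquad j=1,2.\label{E:align}
\end{gather}

On a compact set $E\subset\partial\Omega\setminus\{\zeta_1,\zeta_2,\zeta_3\}$, the measure $\nu_{j,n}$ is absolutely continuous for large $n$, and its density converges uniformly to
\[
v_j:=\rho_{\zeta_j}-\med(\rho_{\zeta_1},\rho_{\zeta_2},\rho_{\zeta_3}).
\]
The left side of \eqref{E:align} is the total mass of a non-negative measure. Restricting this measure to $E$ and passing to the limit gives $\int_E(|v_j|-v_j\Re(\overline{u_j}f))\,ds=0$. Hence, for $j=1,2$, we have $f=u_j\sgn v_j$ almost everywhere on $\{v_j\ne0\}$.

If $\rho_{\zeta_1}-\rho_{\zeta_2}=v_1-v_2$ is positive on a set of positive length, it follows that $f$ is one of the constants $u_1,-u_2$. If it is negative on a set of positive length, then $f$ is one of the constants $-u_1,u_2$. These cannot both happen, as $u_1\ne u_2$. So we may assume that $\rho_{\zeta_1}\le\rho_{\zeta_2}$ almost everywhere. Now \eqref{E:diam}, \eqref{E:overlap} and Fatou's lemma give
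\[
c\le1-\int\min(\rho_{\zeta_1},\rho_{\zeta_2})\,ds=1-\theta_{\zeta_1}/\pi.
\]
The reverse inequality follows from \eqref{E:corner}.

\subsection{The remaining implications}
Assume (ii), and let $z\in\partial\Omega\setminus\{\zeta\}$. By the equality in \eqref{E:overlap},
\[
\int\min(\rho_\zeta,\rho_z)\,ds\ge1-c(\Omega)=\int\rho_\zeta\,ds.
\]
Thus $\rho_z(\sigma)\ge\rho_\zeta(\sigma)$ for almost every $\sigma$, and by continuity for every $\sigma\ne z,\zeta$ that is not a corner. It follows that, for each $\sigma\ne\zeta$ that is not a corner, the set
\[
\Delta_\sigma:=\bigl\{z\in\CC:\langle\sigma-z,N(\sigma)\rangle\ge\pi\rho_\zeta(\sigma)|\sigma-z|^2\bigr\}
\]
contains $\partial\Omega$. It is a closed disk or half-plane with $\sigma$ and $\zeta$ on its boundary. The intersection of the sets $\Delta_\sigma$ is a closed convex set which contains $\Omega$ and has $\partial\Omega$ in its boundary. It therefore equals $\Omega$, and (iii) holds.

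Assume (iii). Then $\zeta\in\partial\Omega$, and at least one member of the family is a disk, because $\Omega$ is bounded. We may thus adjoin $\infty$ to the half-planes without changing the intersection. The map $\phi(z):=1/(z-\zeta)$ sends each member, with $\zeta$ removed, onto a closed half-plane. This proves (iv).

Assume (iv). If $\sigma\ne\zeta$ is not a corner, then $\phi'(\sigma)N(\sigma)$ is an outer normal to the convex set $\phi(\Omega\setminus\{\zeta\})$ at $\phi(\sigma)$. Hence, for $z\in\partial\Omega\setminus\{\zeta,\sigma\}$,
\[
0\le\Re\frac{\phi'(\sigma)N(\sigma)}{\phi(\sigma)-\phi(z)}=\Re\Bigl(\frac{N(\sigma)}{\sigma-z}-\frac{N(\sigma)}{\sigma-\zeta}\Bigr)=\pi\bigl(\rho_z(\sigma)-\rho_\zeta(\sigma)\bigr).
\]
So $\rho_\zeta$ is a common minorant of all the densities, and \eqref{E:overlap} gives $c(\Omega)\le1-\theta_\zeta/\pi$. Together with \eqref{E:corner} and \eqref{E:known}, this shows that $a(\Omega)=c(\Omega)=1-\theta_\zeta/\pi$. The proof of Theorem~\ref{T:equality} is complete. \qed

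\section{Proof of Theorem~\ref{T:explicit}}

We will show that each $\mu_\zeta$ dominates a multiple of harmonic measure on an arc of definite size. The arcs for different $\zeta$ may be disjoint. On analytic functions, however, integration over any of them can be compared with evaluation at $z_0$.

\subsection{Harmonic measure of one side of the domain}

\begin{lemma}\label{L:side}
Let $z_0$ be the centre of a largest disk in $\Omega$, and let $v\ne0$. Let $E$ be the arc of points of $\partial\Omega$ at which some supporting line has an outer normal $N$ with $\langle v,N\rangle\ge0$. Then $\omega_{\Omega^o}(z_0,E)\ge1/6$.
\end{lemma}

\begin{proof}
We may assume that the disk is the unit disk $\DD$ and that $v=1$. The disk touches $\partial\Omega$ at a point $e^{i\alpha}$ with $\cos\alpha\ge0$, since otherwise it could be moved to the right and enlarged. By symmetry, suppose that $0\le\alpha\le\pi/2$. Put
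\[
H:=\{\Re z>0,\ |\Im z|<1\},\qquad U:=(\DD\cup H)\cap\{\langle z,e^{i\alpha}\rangle<1\}.
\]
The boundary of $U$ consists of the left half of the unit circle and four straight pieces: the horizontal segments $J'_\pm$ starting at $\pm i$, and the segments $J_\pm$ of the tangent at $e^{i\alpha}$ which join $e^{i\alpha}$ to the other ends of $J'_\pm$. (If $\alpha=\pi/2$, then $J_+,J'_+$ are points and $J_-,J'_-$ are rays.) Let $J:=J_+\cup J_-$.

If $\sigma\in\partial\Omega\cap U$, then $\sigma\in H$, so $i\Im\sigma\in\Omega^o$ and $\sigma\in E$. Every point of $J\cap\Omega$ also lies in $E$, since $J$ is part of a supporting line with normal $e^{i\alpha}$. The maximum principle on $U\cap\Omega^o$ therefore gives
\[
\omega_{\Omega^o}(0,E)\ge\omega_U(0,J).
\]
The harmonic function $\frac12+\frac2\pi\Re\arctan z$ is at most $\frac32$ in $U$, vanishes on the left semicircle, and equals $\frac12$ at $0$. So the four straight pieces together have harmonic measure at least $1/3$ at $0$. It remains to show that $\omega_U(0,J_\pm)\ge\omega_U(0,J'_\pm)$, which we do by a standard reflection argument.

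Fix a sign, and let $h:=\omega_U(\cdot,J_\pm)-\omega_U(\cdot,J'_\pm)$. Let $z\mapsto z^*$ be the reflection in the line $\ell$ through $0$ that interchanges $e^{i\alpha}$ and $\pm i$. It interchanges $J_\pm$ and $J'_\pm$. The line cuts $U$ into a part $U_1$ adjacent to $J_\pm$ and a part $U_2$ adjacent to $J'_\pm$. The set $\partial U_2\setminus\ell$ consists only of $J'_\pm$ and an arc of the unit circle, so $U_2^*\subset U_1$. Let $m:=\min(0,\inf_{\ell\cap U}h)$. By the minimum principle, $h\ge m$ on $U_1$. Hence $h(z)+h(z^*)\ge m$ on the boundary of $U\cap U^*$, apart from finitely many points, and so also inside. On $\ell$ this reads $2h\ge m$. It follows that $m=0$, and so $h(0)\ge0$.
\end{proof}

\subsection{Integration over an arc}

\begin{lemma}\label{L:arc}
There is $\beta\in\CC$ such that, for every $g\in\A(\overline\DD)$,
\[
\Bigl|\int_{-\pi/6}^{\pi/6}g(e^{it})\,\frac{dt}{2\pi}-\beta g(0)\Bigr|\le\frac1{2\pi}\|g\|_{\DD}.
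\]
\end{lemma}

\begin{proof}
Denote the integral by $L(g)$, and let $k:=\cos(\pi/6)$. Suppose that $g(0)=0$ and $|g|\le1$. Littlewood's subordination principle, applied to the convex function $(\Re z-k)_+$, gives
\[
\Re L(g)\le\frac k6+\int_{-\pi}^\pi\bigl(\Re g(e^{it})-k\bigr)_+\frac{dt}{2\pi}\le\frac k6+\int_{-\pi}^\pi(\cos t-k)_+\frac{dt}{2\pi}=\frac1{2\pi}.
\]
So $L$ has norm at most $1/(2\pi)$ on the hyperplane $\{g(0)=0\}$. A Hahn--Banach extension from this hyperplane differs from $L$ by a multiple of evaluation at $0$.
\end{proof}

\subsection{Completing the proof}
Let $\omega:=\omega_{\Omega^o}(z_0,\cdot)$ and $\kappa:=r^2/D^2$. If $f\ge0$ is continuous, then by \eqref{E:jump} its double-layer potential has boundary values at least $f$. Hence $\rho_{z_0}\,ds\ge d\omega$. Fix $\zeta\in\partial\Omega$, and let $E$ be the arc of Lemma~\ref{L:side} for $v=z_0-\zeta$. Almost everywhere on $E$ we have
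\[
\rho_\zeta(\sigma)\ge\frac{\langle\sigma-z_0,N(\sigma)\rangle}{\pi D^2}=\frac{|\sigma-z_0|^2}{D^2}\rho_{z_0}(\sigma)\ge\kappa\rho_{z_0}(\sigma).
\]
Choose a subarc $E_0\subset E$ with $\omega(E_0)=1/6$. Then $\mu_\zeta-\kappa\,\omega|_{E_0}$ is a non-negative measure of mass $1-\kappa/6$. Transfer Lemma~\ref{L:arc} to $\Omega$ by the conformal map taking $0$ to $z_0$ and $\{e^{it}:|t|\le\pi/6\}$ to $E_0$. For $f$ in the unit ball of $\A(\Omega)$, we get
\[
|K_\Omega f(\zeta)-\kappa\beta f(z_0)|\le1-\frac\kappa6+\frac\kappa{2\pi}.
\]
This is \eqref{E:linear} with $\gamma=\kappa\beta$, and it implies the middle inequality in \eqref{E:twosided}. The first one follows from Blaschke's inequality $w\le3r$ (see \cite{Egg}) and from $54\pi/(\pi-3)<1200$.

For the last inequality, take $\zeta_\pm\in\partial\Omega$ with $|\zeta_+-\zeta_-|=D$, and a conformal map $f$ of $\Omega$ onto $\overline\DD$ with $f(\zeta_\pm)=\pm1$. The curve $f^{-1}((-1,1))$ contains a point $z_1$ equidistant from $\zeta_+$ and $\zeta_-$. After composing with an automorphism fixing $\pm1$, we may assume that $f(z_1)=0$. By \eqref{E:rho}, the identity $\overline f=1/f$ on $\partial\Omega$ and the residue theorem, for $z\in\Omega^o\setminus\{z_1\}$ we have
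\[
\int\overline f\rho_z\,ds=\overline{f(z)}+\frac1{2\pi i}\int_{\partial\Omega}\frac{d\sigma}{f(\sigma)(\sigma-z)}=\overline{f(z)}+\frac1{f(z)}-\frac1{f'(z_1)(z-z_1)}.
\]
Since $\Omega$ lies in a strip of width $w$, the Schwarz lemma gives $1/|f'(z_1)|\le2w/\pi$. Let $z\to\zeta_\pm$. Using \eqref{E:jump} and $|\zeta_\pm-z_1|\ge D/2$, we obtain
\[
|K_\Omega f(\zeta_\pm)\mp1|\le\frac{4w}{\pi D}.
\]
Therefore $a(\Omega)\ge\frac12|K_\Omega f(\zeta_+)-K_\Omega f(\zeta_-)|\ge1-4w/(\pi D)$. \qed

\section{An extremal problem in the strip}

Near its widest part, a thin convex domain resembles a strip or a half-strip. The constant in \eqref{E:sup} comes from an extremal problem on
\[
S:=\{z:0<\Im z<\pi\}.
\]
We write $f(+\infty)=u$ if $f(x+iy)\to u$ as $x\to+\infty$ for every $y\in(0,\pi)$, and define $f(-\infty)$ similarly.

\begin{lemma}\label{L:ends}
Let $f$ be analytic with $|f|\le1$ in $S\cap\{\Re z>0\}$, and let $|u|=1$. If $1-\Re(\overline uf)$ is integrable over a half-line in one of the horizontal edges, then $f(+\infty)=u$.
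\end{lemma}

\begin{proof}
Since $|f-u|^2\le2(1-\Re(\overline uf))$, the translates $f(\cdot+x)$ tend to $u$ locally in $L^2$ on that edge. Any normal limit of these translates as $x\to+\infty$ is thus a bounded analytic function on $S$ that equals $u$ on one edge, and hence everywhere.
\end{proof}

\begin{proposition}\label{P:strip}
Let $f$ be analytic in $S$ with $|f|\le1$, and put
\[
X:=\int_0^\infty\bigl(1-\Re f(x)\bigr)\,dx,\qquad Y:=\int_{-\infty}^0\bigl(1+\Re f(x)\bigr)\,dx.
\]
Then, for all $p,q>0$,
\[
qX+pY\ge16\log2\,\frac{p^2q^2}{(p+q)^3}.
\]
\end{proposition}

When $p=q$, equality holds for the conformal map of $S$ onto $\DD$ given by
\begin{equation}\label{E:g}
g(z):=\frac{e^z-i}{e^z+i}.
\end{equation}
Indeed, $g(x)=\tanh x-i\sech x$ for real $x$, so that $X=Y=\log2$. The proof follows the classical method of dual extremal problems \cite[Chapter IV]{Ga}: we exhibit a dual function explicitly.

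\begin{proof}
We may assume that $X,Y<\infty$, so that $f(\pm\infty)=\pm1=g(\pm\infty)$ by Lemma~\ref{L:ends}. Put $h:=f/g$. On $\partial S$ we have $|h|\le1$.

\textbf{Step 1: the dual function.} The function $1-\cosh z$ omits $(-\infty,0]$ in $S$. Using the principal logarithm, define
\[
M(z):=-\frac1\pi\Bigl(1+\frac{\log(1-\cosh z)}{\cosh z}\Bigr).
\]
This function is analytic in $S$, and it is bounded apart from a logarithmic singularity at $0$. It vanishes at $i\pi/2$, the only zero of $g$. On the upper edge,
\[
M(x+i\pi)=-\frac1\pi\Bigl(1-\frac{\log(1+\cosh x)}{\cosh x}\Bigr)\le0.
\]
On the lower edge the logarithm equals $\log(\cosh x-1)-i\pi\sgn x$, so
\[
M(x)=m(x)-g(x)\sgn x,\qquad m(x):=|\tanh x|-\frac{\log(\cosh x-1)}{\pi\cosh x}-\frac1\pi.
\]
We claim that $m\ge b:=12/25$. With $t:=\cosh x-1$, the Cauchy--Schwarz inequality gives $|\sinh x|=\sqrt{t^2+2t}\ge\frac45t+\frac35\sqrt{2t}$. Moreover,
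\[
\min_{t>0}\Bigl(\frac35\sqrt{2t}-\frac{\log t}\pi\Bigr)=\frac2\pi\Bigl(1+\log\frac{3\pi\sqrt2}{10}\Bigr)=0.819\ldots>\frac45.
\]
Thus $|\sinh x|-\pi^{-1}\log t\ge\frac45\cosh x$, and $m\ge\frac45-\frac1\pi>b$.

Apply Cauchy's theorem to $M(1-h)=(M/g)(g-f)$ on the rectangle $[-R,R]\times[0,\pi]$. The integrals over the vertical sides tend to $0$ as $R\to\infty$, by bounded convergence. Taking real parts, we find that
\begin{multline*}
\int_{-R}^R\Re\bigl(g(x)-f(x)\bigr)\sgn x\,dx=\int_{-R}^Rm(x)\bigl(1-\Re h(x)\bigr)\,dx\\
-\int_{-R}^RM(x+i\pi)\bigl(1-\Re h(x+i\pi)\bigr)\,dx+o(1).
\end{multline*}
The left side tends to $X+Y-2\log2$. Hence, with $d(x):=1-\Re h(x)\ge0$,
\begin{equation}\label{E:stable}
X+Y\ge2\log2+b\int_\RR d(x)\,dx.
\end{equation}

\textbf{Step 2: unequal weights.} By homogeneity, and by the symmetry $f(z)\mapsto-\overline{f(-\overline z)}$, we may take $q=1+T$ and $p=1-T$ with $0\le T<1$. We must show that
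\begin{equation}\label{E:JT}
J(T):=(1+T)X+(1-T)Y\ge2\log2\,(1-T^2)^2.
\end{equation}
Since $(\Im h)^2\le2d$ on $\RR$,
\[
X-Y=\int_\RR\Re\bigl(g(1-h)\bigr)\,dx\ge\int_\RR\bigl(d\tanh x-\sqrt{2d}\,\sech x\bigr)\,dx.
\]
Let $T\le1/3$. We add $T$ times this inequality to \eqref{E:stable} and minimize the integrand over $d\ge0$. This yields
\[
J(T)\ge2\log2-\int_\RR\frac{T^2\sech^2x}{2(b+T\tanh x)}\,dx=2\log2-T\artanh\frac Tb.
\]
The function $T^{-1}\artanh(T/b)$ is increasing, and its value at $1/3$ is
\[
\tfrac32\log\tfrac{61}{11}<2.6<\tfrac{34}9\log2\le2\log2\,(2-T^2).
\]
This proves \eqref{E:JT} for $T\le1/3$. For $T>1/3$ we have $1+T\ge2(1-T)$, and so
\[
J(T)\ge\tfrac32(1-T)J(\tfrac13)\ge2\log2\cdot\tfrac{32}{27}(1-T).
\]
Since $(1-T)(1+T)^2\le32/27$ on $[0,1]$, we again obtain \eqref{E:JT}.
\end{proof}

\section{Proof of Theorem~\ref{T:sharp}}

The lower bound in \eqref{E:inf} is part of Theorem~\ref{T:explicit}, and the extremal domains are treated in Section~\ref{S:examples}. Here we prove the upper bound in \eqref{E:sup}. The constant $a(\Omega)$ is invariant under similarities, including reflections. So it suffices to consider domains $\Omega_n$ of width $\pi$ and diameter $D_n\to\infty$ such that
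\[
D_n^2\bigl(1-a(\Omega_n)\bigr)\to\Lambda<\infty,
\]
and to show that $\Lambda\ge8\log2$. We pass to subsequences without changing notation.

\subsection{Passing to the limit}
The width of $\Omega_n$ is the distance from $0$ to the boundary of $\Omega_n-\Omega_n$. A nearest boundary point gives a chord of $\Omega_n$ of length $\pi$ that is perpendicular to supporting lines at both of its ends. We may therefore assume that
\[
[0,i\pi]\subset\Omega_n\subset\overline S.
\]
By Blaschke's selection theorem, we may also assume that $\Omega_n$ converges locally to a closed convex set $\Omega_\infty\subset\overline S$. This set is unbounded, so after a reflection it contains $\overline S\cap\{\Re z\ge0\}$. Either $\Omega_\infty=\overline S$, or $\Re z$ is bounded below on $\Omega_\infty$. Let $G:=\RR$ in the first case and $G:=(0,\infty)$ in the second.

Use Lemma~\ref{L:three} to choose $(\lambda_{j,n},u_{j,n})$, $\zeta_{j,n}$ and $f_n$ attaining the infimum up to $o(D_n^{-2})$. Set $\xi_{j,n}:=\Re\zeta_{j,n}$ and
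\[
I_{j,n}:=D_n^2\int_{\partial\Omega_n}\bigl(1-\Re(\overline{u_{j,n}}f_n)\bigr)\rho_{\zeta_{j,n}}\,ds.
\]
We may assume that $f_n\to f$ locally uniformly in $\Omega_\infty^o$, that $\lambda_{j,n}\to\lambda_j$ and $u_{j,n}\to u_j$, and that
\[
I_{j,n}\to I_j\in[0,\infty],\qquad\xi_{j,n}\to\xi_j\in[-\infty,\infty],\qquad|\xi_{j,n}|/D_n\to p_j\in[0,1].
\]
From now on we discard any index with $\lambda_j=0$. For the others, $I_j<\infty$ and
\begin{equation}\label{E:limit}
\sum\lambda_j=1,\qquad\sum\lambda_ju_j=0,\qquad\sum\lambda_jI_j\le\Lambda.
\end{equation}

Let the upper and lower parts of $\partial\Omega_n$ be the graphs of the concave function $t_n$ and the convex function $b_n$. Locally uniformly on $G$ we have $t_n\to\pi$ and $b_n\to0$, and the right derivatives $t_n',b_n'$ tend to $0$. The vertical distances from $\zeta_{j,n}$ to the tangent lines of these graphs are
\begin{align*}
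P_{j,n}(x)&:=t_n(x)+(\xi_{j,n}-x)t_n'(x)-\Im\zeta_{j,n},\\
Q_{j,n}(x)&:=\Im\zeta_{j,n}-b_n(x)-(\xi_{j,n}-x)b_n'(x).
\end{align*}
These functions are non-negative, non-increasing for $x<\xi_{j,n}$ and non-decreasing for $x>\xi_{j,n}$. By Helly's selection theorem, we may assume that they converge almost everywhere on $G$ to $[0,\infty]$-valued functions $P_j,Q_j$ with the corresponding monotonicity.

\begin{lemma}\label{L:lsc}
For each $j$,
\begin{equation}\label{E:lsc}
\int_GP_j(x)\bigl(1-\Re(\overline{u_j}f(x+i\pi))\bigr)\,dx+\int_GQ_j(x)\bigl(1-\Re(\overline{u_j}f(x))\bigr)\,dx\le\pi p_j^2I_j.
\end{equation}
If $\xi_j<+\infty$, then $f(+\infty)=u_j$. If in addition $p_j=0$, then $f$ is constant.
\end{lemma}

\begin{proof}
By Cauchy's theorem, the integral of $f_n\,dz$ along the upper graph over $[x,x']\subset G$ equals its integral along the path that descends vertically to the line $\Im z=\pi/2$, follows this line, and ascends again. By bounded convergence it tends to $\int_x^{x'}f(s+i\pi)\,ds$. Hence $f_n(x+it_n(x))\to f(x+i\pi)$ weak-star on compact subintervals of $G$, and likewise $f_n(x+ib_n(x))\to f(x)$.

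By \eqref{E:rho}, on the upper graph we have
\[
\rho_{\zeta_{j,n}}\,ds=\frac{P_{j,n}(x)\,dx}{\pi|\sigma-\zeta_{j,n}|^2},
\]
and the same holds with $Q_{j,n}$ on the lower graph. Over a compact interval, $|\sigma-\zeta_{j,n}|/D_n\to p_j$ uniformly, and for each $k$ the truncations $\min(P_{j,n},k)$ and $\min(Q_{j,n},k)$ converge in $L^1$. This proves \eqref{E:lsc} for a compact interval and truncated weights. Monotone convergence gives the general case.

For $x>\max(0,\xi_{j,n})$ we have $t_n'(x)\le0\le b_n'(x)$, and so $P_{j,n}+Q_{j,n}\ge t_n-b_n$. If $\xi_j<+\infty$, it follows that $P_j+Q_j\ge\pi$ for large $x$. By monotonicity, one of $P_j,Q_j$ is at least $\pi/2$ on a right half-line. The last two assertions now follow from \eqref{E:lsc}, Lemma~\ref{L:ends} and boundary uniqueness.
\end{proof}

\subsection{The limit domain is the whole strip}
Suppose that $\Re z$ is bounded below on $\Omega_\infty$. We claim that $f\equiv u_j$ whenever $\xi_j=+\infty$.

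Let $x_*+i\pi/2$, where $x_*\le0$, be the leftmost point of $\Omega_\infty$ on the line $\Im z=\pi/2$. Let $V$ be the open disk of radius $1/2$ about this point. For large $n$, the domain $\Omega_n$ contains the disk of radius $1$ about $2+i\pi/2$. So, if $\sigma\in\partial\Omega_n\cap V$ has outer normal $N$, then $2+i\Im\sigma+N/2\in\Omega_n$. This implies $(\Re\sigma-2)\Re N\ge1/2$, and hence $-\Re N\ge1/(5-2x_*)$. Consequently,
\[
\pi D_n^2\rho_{\zeta_{j,n}}(\sigma)\ge\langle\sigma-\zeta_{j,n},N\rangle\ge\frac{\xi_{j,n}-1/2}{5-2x_*}-\pi\to\infty.
\]
As $I_{j,n}$ and the length of $\partial\Omega_n\cap V$ are bounded, we get $\int_{\partial\Omega_n\cap V}|f_n-u_{j,n}|\,ds\to0$. In the sense of distributions,
\[
\overline\partial\bigl((f_n-u_{j,n})1_{\Omega_n}\bigr)=-\tfrac12(f_n-u_{j,n})N\,ds.
\]
By Weyl's lemma, the limit $(f-u_j)1_{\Omega_\infty}$ therefore agrees almost everywhere in $V$ with an analytic function. It vanishes on the non-empty open set $V\setminus\Omega_\infty$, so $f\equiv u_j$, as claimed.

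Together with Lemma~\ref{L:lsc}, the claim shows that every $u_j$ equals $f(+\infty)$. This contradicts \eqref{E:limit}. Hence $\Omega_\infty=\overline S$ and $G=\RR$.

\subsection{Reduction to two points}
The mirror image of Lemma~\ref{L:lsc} now applies as well: if $\xi_j>-\infty$, then $f(-\infty)=u_j$, and $f$ is constant if also $p_j=0$. So each $u_j$ is one of the values $f(\pm\infty)$. By \eqref{E:limit}, both values occur, they are opposite, and each carries total weight $1/2$. In particular $f$ is not constant, no $\xi_j$ is finite, and every $p_j$ is positive. After multiplying by a unimodular constant, we have $f(\pm\infty)=\pm1$.

From each of the two groups choose an index with the smallest $I_j$, and relabel so that
\[
u_1=1,\quad\xi_1=-\infty,\qquad u_2=-1,\quad\xi_2=+\infty.
\]
Then $\Lambda\ge(I_1+I_2)/2$. Write $p:=p_1$ and $q:=p_2$. Since $\xi_{2,n}-\xi_{1,n}\le D_n$, we have $p+q\le1$.

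\subsection{Completing the proof}
The segment $[\zeta_{1,n},\zeta_{2,n}]$ meets the imaginary axis at a point $i\eta_n=\tau_n\zeta_{1,n}+(1-\tau_n)\zeta_{2,n}$. Here $\tau_n\to q/(p+q)$, and we may assume that $\eta_n\to\eta\in[0,\pi]$. We have
\[
\tau_nQ_{1,n}(x)+(1-\tau_n)Q_{2,n}(x)=\eta_n-b_n(x)+xb_n'(x),
\]
and a similar identity holds on the upper graph. In the limit,
\[
\frac{qQ_1+pQ_2}{p+q}=\eta,\qquad\frac{qP_1+pP_2}{p+q}=\pi-\eta.
\]

Suppose that $\eta>0$, and put $F:=qQ_1/((p+q)\eta)$. This is a non-decreasing function with values in $[0,1]$, and $1-F=pQ_2/((p+q)\eta)$. If $F(-\infty)$ were positive, then \eqref{E:lsc} and Lemma~\ref{L:ends} would give $f(-\infty)=1$, which is false. So $F(-\infty)=0$, and likewise $F(+\infty)=1$. Thus $dF$ is a probability measure on $\RR$. By Fubini's theorem, and Proposition~\ref{P:strip} applied to the translates of $f$,
\begin{align*}
&\int_\RR\Bigl(\frac{Q_1}{p^2}(1-\Re f)+\frac{Q_2}{q^2}(1+\Re f)\Bigr)\,dx\\
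&\quad=\frac{\eta(p+q)}{p^2q^2}\int_\RR\Bigl(q\int_s^\infty(1-\Re f)\,dx+p\int_{-\infty}^s(1+\Re f)\,dx\Bigr)\,dF(s)\\
&\quad\ge\frac{16\eta\log2}{(p+q)^2}\ge16\eta\log2.
\end{align*}
The resulting bound is trivially true if $\eta=0$. The same argument, applied to $\overline{f(\overline z+i\pi)}$, bounds the corresponding integral over the upper edge from below by $16(\pi-\eta)\log2$. Adding the two bounds and using \eqref{E:lsc}, we obtain
\[
\pi(I_1+I_2)\ge16\pi\log2.
\]
Therefore $\Lambda\ge8\log2$. \qed

\section{Examples}\label{S:examples}

\subsection{Rhombi}
For large $L$, let $R_L\subset\overline S$ be the rhombus with vertices $0$, $i\pi$, $\zeta:=-L+i\pi/2$ and $\zeta':=L+i\pi/2$. Then $\epsilon(R_L)=\pi/\sqrt{4L^2+\pi^2}$. The density $\rho_\zeta$ vanishes on the two left sides. The line containing either right side is at vertical distance $\pi$ from $\zeta$, so on these sides
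\[
\rho_\zeta\,ds=\frac{dx}{|\sigma-\zeta|^2}\le\frac{dx}{L^2}.
\]
Apply Lemma~\ref{L:atoms} to the function $g$ in \eqref{E:g}. The four sides contribute equally by symmetry, and so
\[
1-a(R_L)\le\frac2{L^2}\int_0^L\Bigl(1-\Re g\Bigl(x+\frac{i\pi x}{2L}\Bigr)\Bigr)\,dx.
\]
Since $|1-g(x+iy)|\le2e^{-x}$ on $\overline S$, the integral tends to $\int_0^\infty(1-\tanh x)\,dx=\log2$. Thus
\[
1-a(R_L)\le\Bigl(\frac{8\log2}{\pi^2}+o(1)\Bigr)\epsilon(R_L)^2,
\]
which completes the proof of \eqref{E:sup}.

\subsection{Lenses and other cases of equality}
The intersection of two disks whose boundaries cross satisfies condition (iii) of Theorem~\ref{T:equality}. So $a(\Omega)=c(\Omega)=1-\theta/\pi$, where $\theta$ is the angle at either corner. The symmetric lens with corners $\pm1$ whose boundary passes through $\pm\epsilon i$, where $0<\epsilon<1$, has $\epsilon(\Omega)=\epsilon$ and $\theta=4\arctan\epsilon$. Hence
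\[
a(\Omega)=1-\frac4\pi\arctan\epsilon,
\]
which completes the proof of \eqref{E:inf}.

Equality can also occur with a single corner. The lobe $\{|z^2-1|\le1,\ \Re z\ge0\}$ of Bernoulli's lemniscate is convex and has a right angle at $0$. Its image under $1/z$ is the convex set $\{\Re z^2\ge1/2,\ \Re z>0\}$. For this domain, $a(\Omega)=c(\Omega)=1/2$.

\subsection{Cases of strict inequality}
If $\Omega$ has no corners and $a(\Omega)=c(\Omega)$, then $c(\Omega)=0$ by condition (ii), and $\Omega$ is a disk by \cite[Section 5.4]{MMOR}. In particular, $a(\Omega)<c(\Omega)$ for every non-circular ellipse.

If $\Omega$ is a polygon and $\zeta\in\partial\Omega$, then some side does not contain $\zeta$. The map $1/(z-\zeta)$ takes this side to an arc of a circle, and takes $\Omega^o$ into the exterior of that circle. So condition (iv) fails, and $a(\Omega)<c(\Omega)$.

\begin{thebibliography}{9}

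\bibitem{CP} M.~Crouzeix and C.~Palencia, \emph{The numerical range is a $(1+\sqrt2)$-spectral set}, SIAM J. Matrix Anal. Appl. \textbf{38} (2017), 649--655.

\bibitem{Egg} H.~G.~Eggleston, \emph{Convexity}, Cambridge University Press, 1958.

\bibitem{Ga} J.~B.~Garnett, \emph{Bounded analytic functions}, revised first edition, Springer, 2007.

\bibitem{GM} J.~B.~Garnett and D.~E.~Marshall, \emph{Harmonic measure}, Cambridge University Press, 2005.

\bibitem{LS} E.~Lorist and F.~L.~Schwenninger, \emph{A solution to Crouzeix's conjecture}, preprint, 2026, arXiv:2608.03841.

\bibitem{MMOR} B.~Malman, J.~Mashreghi, R.~O'Loughlin and T.~Ransford, \emph{Double-layer potentials, configuration constants and applications to numerical ranges}, Int. Math. Res. Not. IMRN (2025), no.~8, rnaf084; arXiv:2407.19049.

\bibitem{OAI} OpenAI, \emph{A direct proof of the complete Crouzeix inequality}, preprint, 2026, \texttt{github.com/openai/math}.

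\bibitem{PT} M.~Putinar and G.~Tsikalas, \emph{A general framework for universal bounds on the analytic functional calculus}, preprint, 2026, arXiv:2611.01503.

\bibitem{Sch} G.~Schober, \emph{Neumann's lemma}, Proc. Amer. Math. Soc. \textbf{19} (1968), 306--311.

\end{thebibliography}

\end{document}
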